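# Exact Boundary of the Swallowtail Phase in Fermi Superfluids with Periodically Modulated Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the energy band of a one-dimensional Fermi superfluid with interaction $U_1+U_2\cos(2k_{\rm ofr}x)$ has a swallowtail, in zero-temperature Bogoliubov–de Gennes theory with the Hartree field. For long periods we obtain the phase boundary in terms of elliptic integrals, with no expansion in the coupling. At any fixed filling and sufficiently strong attraction $|U_1|$, the swallowtail is present if $U_2<2\hbar^2\bar n/m$ and absent if $U_2>2\hbar^2\bar n/m$, where $\bar n$ is the density per spin component. We prove both sides of these criteria. On one side, energetically stable branches cross at the zone boundary, and we find their dispersion. On the other, the zone-boundary ground states are real and carry exactly zero current. The ratio $|U_1|/U_2$ therefore does not control the swallowtail, and increasing $|U_1|$ can destroy it.

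## I. Introduction

A superfluid in a lattice can keep flowing at the edge of the Brillouin zone, where a single particle would be Bragg reflected. Its lowest band then has a cusp, and two metastable branches continue through the cusp to form a swallowtail [1,2]. For a Bose condensate in a sinusoidal potential, this happens when the interaction energy exceeds the amplitude of the potential [1]. Such loops also occur when the interaction itself is periodic [3].

For fermions, the evidence has been numerical. Watanabe, Yoon and Dalfovo found swallowtails by solving the Bogoliubov–de Gennes (BdG) equations in an optical lattice [4]. The local density approximation has been used to estimate critical velocities [5]. Orso and Stringari showed, by sum rules and numerics, that Leggett's bound [6] on the superfluid fraction is approached at long periods [7]. Rigorous derivations of Gross–Pitaevskii theory for dilute pairs [8] give the leading energy, but do not decide whether the zone-boundary current vanishes exactly.

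Yu, Yi and Zhang [9] considered a one-dimensional (1D) Fermi gas whose interaction $g_{\rm 1D}(x)=U_1+U_2\cos(2k_{\rm ofr}x)$ is set by an optical Feshbach resonance. Their BdG calculation, at the filling $E_F/E_R=2.5$, shows a swallowtail for large $|U_1|$ and small $U_2$. It shows a Fulde–Ferrell–Larkin–Ovchinnikov (FFLO)-like state in the opposite regime. A later review associates the loop with large $|U_1|/U_2$ and notes that the stability of these states had not been studied [10]. We know of no analytic phase boundary for this model, nor of a proof that it has a swallowtail.

Here we supply both, for sufficiently long periods at fixed couplings and for sufficiently strong attraction at fixed filling. The swallowtail exists when the local density profile is positive everywhere, and is absent when that profile contains an empty interval. The proof combines a sum-of-squares form of the energy with an exact linear equation for the imaginary part of the order parameter. The first ingredient adapts ideas of Bach, Lieb and Solovej [11] and of Frank, Hainzl, Seiringer and Solovej [12]. Minimization at fixed winding number comes from the theory of permanent currents [13].

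Section II defines the model and its equation of state. Section III states and proves the criterion. Section IV derives the phase diagram and restricts the location of the FFLO-like state. Section V summarizes the results and their limits.

## II. Formalism

We set $\hbar=2m=1$, $U=-U_1\ge0$, $W=U_2\ge0$ and $d=\pi/k_{\rm ofr}$. After a shift by half a period, the attraction is
$$u(x)=-g_{\rm 1D}=U+W\cos(2\pi x/d).\tag{1}$$
A spin-singlet BCS state is a pair of operators $\gamma,\alpha$ on $L^2(\mathbb R)$ with
$$0\le\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\bar\gamma\end{pmatrix}\le1,\qquad \alpha^T=\alpha .\tag{2}$$
Translation by $d$ leaves $\gamma(x,x')$ unchanged and multiplies $\alpha(x,x')$ by $e^{i\theta}$. Here $\theta=2Qd$, where $Q$ is the supercurrent wave vector, so the zone boundary is $\theta=\pm\pi$. Traces, Hilbert–Schmidt norms $\|\cdot\|_2$ and $L^2$ norms of fields are taken per cell, and $\langle\cdot\rangle$ is the cell average.

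With $n(x)=\gamma(x,x)$ and $a(x)=\alpha(x,x)$, the energy per cell is
$$\mathcal E(\Gamma)=2\,{\rm Tr}\,p^2\gamma-\int_0^d u\,(|a|^2+n^2)\,dx .\tag{3}$$
We fix ${\rm Tr}\,\gamma=N=\bar nd$ and define the band by $E_S(\theta)=\min\mathcal E$.

Since $\gamma^2+\alpha\alpha^\dagger\le\gamma$, the 1D Sobolev inequality gives, for every $\tau>0$,
$$\|a\|^2+\|n\|^2\le\tau\,{\rm Tr}\,p^2\gamma+C_\tau N .\tag{4}$$
States of bounded energy therefore have kernels bounded in $H^1$. Along a subsequence, $a$ and $n$ converge strongly in $L^2$, so the minimum is attained.

We call $\Gamma$ *stable* if it minimizes $\mathcal E$ among states with the same $\theta$ and $N$ whose pair amplitude is sufficiently close to $a$ in $L^2$. A stable state minimizes the linearized energy on the convex set (2). That minimum is convex in $N$, and so has a supporting slope $2\mu$. Hence $\Gamma$ commutes with
$$H=\begin{pmatrix}h&\Delta\\ \bar\Delta&-h\end{pmatrix},\qquad h=p^2-\mu+V,\quad \Delta=-ua,\quad V=-un,\tag{5}$$
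and $\Gamma=\mathbb 1(H<0)$ if $H$ is invertible. These are the BdG equations of Ref. [9].

The gauge transformation $\gamma\to e^{i\chi/2}\gamma e^{-i\chi/2}$, $\alpha\to e^{i\chi/2}\alpha e^{i\chi/2}$, with $\chi'$ periodic, adds $\chi(d)-\chi(0)$ to $\theta$. It changes the energy by
$$\int_0^d\Big(J\chi'+\tfrac12n\chi'^2\Big)dx,\qquad J=2\,{\rm Im}\,\partial_x\gamma(x,x')\big|_{x'=x}.\tag{6}$$
In particular, the current $J$ of a stable state is constant.

For uniform $u>0$, put $\xi=k^2-\mu-un$ and $E=\sqrt{\xi^2+\Delta^2}$. The gap and number equations are (cf. [14])
$$\frac1u=\int\frac{dk}{2\pi}\frac1{2E},\qquad n=\int\frac{dk}{2\pi}\frac{1-\xi/E}{2}.\tag{7}$$
Write $\mu+un=r(2s-1)$ and $\Delta=2r\sqrt{s(1-s)}$, and let $\mathbf K,\mathbf E$ be the complete elliptic integrals with parameter $s\in[0,1)$. Then $\int dk/E=2\mathbf K/\sqrt r$ and $\int(1-k^2/E)\,dk=2\sqrt r\,(2\mathbf E-\mathbf K)$. This gives $\sqrt r=u\mathbf K/2\pi$ and
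$$\frac{\mu}{u^2}=\mathcal M(s)=\frac{\mathbf K(\mathbf K-2\mathbf E)}{4\pi^2},\qquad \frac nu=\mathcal N(s)=\frac{\mathbf K[\mathbf E-(1-s)\mathbf K]}{2\pi^2}.\tag{8}$$
Both functions increase, because
$$\mathcal M'=\frac{\mathbf E(\mathbf K-\mathbf E)}{4\pi^2s(1-s)},\qquad \mathcal N'=\frac{(1-s)(\mathbf K-\mathbf E)^2+s\mathbf E^2}{4\pi^2s(1-s)} .\tag{9}$$
Near $s=0$ we have $\mathcal M=-\frac1{16}+\frac s{32}+O(s^2)$ and $\mathcal N=\frac s{16}+O(s^2)$.

Let $F=\mathcal N\circ\mathcal M^{-1}$, extended by zero below $-\frac1{16}$. The local density profile is
$$\rho(x)=u(x)F\big(\mu_0/u(x)^2\big),\qquad\langle\rho\rangle=\bar n.\tag{10}$$
We allow $u\le0$ only when $\mu_0<0$, and set $\rho=0$ there. The profile has an empty interval when $\bar n$ is below
$$n_c(U,W)=\Big\langle u_+\,F\Big(-\frac{(U-W)_+^2}{16u^2}\Big)\Big\rangle ,\qquad u_+=\max(u,0).\tag{11}$$

We consider two limits, each with a *connected* and a *separated* case.

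| Limit | Fixed | Large parameter | Connected | Separated |
|---|---|---|---|---|
| Long period (LP), $d\to\infty$ | $U,W,\bar n$ | $\Lambda=\bar nd$ | $W<U$, $\bar n>n_c$ | $\bar n<n_c$ |
| Strong coupling (SC), $U\to\infty$ | $W,\bar n,d$ | $\Lambda=\frac d2\sqrt{\bar nU}$ | $W<4\bar n$ | $W>4\bar n$ |

In SC, the expansion at $s=0$ gives $\rho\to[{\rm const}+\frac W4\cos(2\pi x/d)]_+$, which explains the value $4\bar n$.

## III. The Swallowtail Structure

Call a state *low* if
$$\mathcal E\le E_S(0)+\Lambda^{5/6}\,\bar n/d .\tag{12}$$
This window is much wider than the flow energy $\pi^2\bar n/2d$ at the zone boundary.

**Theorem.** *In either limit, the following holds for all sufficiently large $\Lambda$.*

*(a) In the connected case there is a swallowtail. For every $|\Theta|\le\Lambda^{2/5}$ there is a stable state whose order parameter has no zeros and whose phase advances by $\Theta$ per cell. Uniformly in $\Theta$, its energy and current satisfy*
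$$\mathcal E_\Theta-\mathcal E_0=\frac{n_s\Theta^2}{2d}\,[1+o(1)],\qquad J=\frac{n_s\Theta}{d}\,[1+o(1)],\qquad n_s=\langle1/\rho\rangle^{-1}.\tag{13}$$
*Moreover, $E_S(\theta)=\mathcal E_\theta$ for $|\theta|\le\pi$. The stable branches $\mathcal E_\theta$ and $\mathcal E_{\theta-2\pi}$ thus cross at $\theta=\pi$, where $E_S$ has a cusp.*

*(b) In the separated case there is no swallowtail. Every low stable state at $\theta=\pi$ is real up to a constant phase and has $J=0$. The band is differentiable there, with $E_S'(\pi)=0$, and its width is $O(e^{-c\Lambda})$.*

In the proof we choose the unit of length so that $\bar n=1$ in LP and $U=4$ in SC, and we write $\bar n=\epsilon^2$. Thus $\epsilon=1$ in LP, $\epsilon\to0$ in SC, and $\Lambda=\epsilon d$ in both. The constants $c,C>0$ depend only on the fixed parameters. All estimates are uniform over low states and positions.

### The energy as a sum of squares

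We first smooth the local density profile on the scale $\ell=\Lambda^{3/5}/\epsilon$, which satisfies $1/\epsilon\ll\ell\ll d$. Take $\hat\mu$ within a small multiple of $\epsilon^2$ of $\mu_0$, and let $s(x)=\mathcal M^{-1}(\hat\mu/u^2)$.

In the connected case put $\hat s=s$ and $\hat u=u$. In the separated case continue $\mathcal M$ to small negative $s$. The function $s(x)$ then crosses zero transversally. Put $\delta=\epsilon^2\ell/d$ and $\hat s=\delta\,\phi(s/\delta)^2$, with $\hat s=0$ deeper in the empty interval. Here $\phi\ge0$ is smooth, $\phi(t)^2\ge t$, $\phi(t)=0$ for $t\le-1$, and $\phi(t)=\sqrt t$ for $t\ge1$. Set $\hat u^2=\hat\mu/\mathcal M(\hat s)$ with $\hat u>0$.

Let $\hat\rho$ and $D$ be the density and gap of the uniform solution with parameters $(\hat s,\hat u)$, and let $\hat V=-\hat u\hat\rho$. By construction:

- $\hat u\ge u$ and $\hat u\ge c$.
- $D=O(\epsilon)$ and $\hat\rho,\hat V=O(\epsilon^2)$, and each derivative gains a factor $1/\ell$.
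- $\hat u\ne u$ only where $D=0$, or on a set of length $O(\ell)$ per cell on which $\hat u-u$ and $D^2$ are $O(\delta)$.

Define the symbols $\xi=k^2-\hat\mu+\hat V(x)$ and $E=\sqrt{\xi^2+D(x)^2}\ge c(1+k^2)$. Let $\hat h$, $R$ and $\hat\gamma$ be the Weyl quantizations of $\xi$, $E$ and $(1-\xi/E)/2$. They are real symmetric operators, and $\hat\gamma(x,x)=\hat\rho(x)$.

We use the standard composition formula, Sobolev boundedness and Gårding inequality of semiclassical calculus, with parameter $1/\ell$ [15]. They give $R\ge c(1+p^2)$ and
$$R^{-1}(x,x)=2/\hat u(x)+O(\ell^{-2}),\qquad R\hat\gamma+\hat\gamma R=R-\hat h+O(\ell^{-2}).\tag{14}$$
There are no first-order terms, because the Poisson bracket of $E$ with $1/E$ vanishes and Poisson brackets cancel in an anticommutator. The first relation uses Eq. (7) and the fact that an operator bounded from $H^{-1}$ to $H^1$ has a bounded, Hölder continuous kernel. The second holds in operator norm. Since $x$-derivatives of the symbols are $O(\epsilon/\ell)$, we also have, between the corresponding Sobolev spaces,
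$$(1-2\hat\gamma)R=\hat h+O(\epsilon/\ell),\qquad R^2=\hat h^2+D^2+O(\epsilon/\ell).\tag{15}$$

For any state, define the multiplication operators $\tilde\Delta=-\hat ua$ and $v=-\hat u(n-\hat\rho)$. Define $A$, $B$ and $b$ by
$$\alpha=-\tfrac12R^{-1}\tilde\Delta+A,\qquad \gamma=\hat\gamma-\tfrac12R^{-1}v+B,\qquad b=\gamma-\gamma^2-\alpha\alpha^\dagger\ge0 .\tag{16}$$
The *excess* is the sum of nonnegative terms
$$\mathcal X=2\|R^{1/2}A\|_2^2+2\|R^{1/2}B\|_2^2+2\,{\rm Tr}\,Rb+\int_0^d(\hat u-u)(|a|^2+n^2)\,dx .\tag{17}$$

**Lemma 1.** *There is a number $\mathcal E_*$, independent of $\Gamma$ and $\theta$, such that*
$$\mathcal E=\mathcal E_*+\mathcal X+O(\epsilon^3\Lambda^{-1/5})\tag{18}$$
*whenever $\mathcal E\le CN$. For a suitable $\hat\mu=\mu_0+o(\epsilon^2)$, there is a real state with $\theta=0$, $\mathcal E\le CN$ and $\mathcal X=O(\epsilon^3\Lambda^{-1/5})$.*

*Proof.* By Eq. (4), $\|a\|^2+\|n\|^2\le CN$. Expand the squares and use Eq. (14). Up to errors $O(N/\ell^2)=O(\epsilon^3\Lambda^{-1/5})$,
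$$2\|R^{1/2}A\|_2^2=2\,{\rm Tr}\,R\alpha\alpha^\dagger-\int_0^d\hat u|a|^2,$$
$$2\|R^{1/2}B\|_2^2=2\,{\rm Tr}\,R\gamma^2-2\,{\rm Tr}(R-\hat h)\gamma+2\,{\rm Tr}\,R\hat\gamma^2-\int_0^d\hat u(n-\hat\rho)^2 .$$
Adding $2\,{\rm Tr}\,Rb$ cancels all state-dependent terms containing $R$. The cross term $2\int\hat u\hat\rho n$ cancels the contribution of $\hat V$ to $2\,{\rm Tr}\,\hat h\gamma$. This proves Eq. (18).

For the trial state, let $Z$ be the quantization of $-D/(E+\xi)$, and put
$$\gamma=Z^2(1+Z^2)^{-1},\qquad \alpha=Z(1+Z^2)^{-1}.$$
Then $\Gamma$ is a real projection, $b=0$, and ${\rm Tr}\,p^2\gamma\le C\epsilon^2d$. By the composition formula, $\gamma$ and $\alpha$ differ from $\hat\gamma$ and the quantization of $-D/2E$ by $O(\epsilon/\ell)$, both from $L^2$ to $H^2$ and from $H^{-1}$ to $H^1$.

It follows that $\tilde\Delta-D$, $v$, $RA$ and $RB$ have operator norm $O(\epsilon/\ell)$. Since ${\rm Tr}\,R^{-1}\le Cd$,
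$$\mathcal X\le C(\epsilon^2d/\ell^2+\delta^2\ell)=2C\epsilon^3\Lambda^{-1/5}.$$

The mean density of this state is continuous in $\hat\mu$. It equals the mean of Eq. (10), evaluated at $\hat\mu$, up to $o(\epsilon^2)$, and that mean has derivative at least $c$ in $\hat\mu$. The intermediate value theorem gives $\hat\mu=\mu_0+o(\epsilon^2)$ with ${\rm Tr}\,\gamma=N$. ∎

We fix this $\hat\mu$. By Eq. (6), twisting the trial state with $\chi=\Theta x/d$ costs $\epsilon^3\Theta^2/2\Lambda$. For $|\Theta|\le\Lambda^{2/5}$ its energy is thus $E_S(0)+O(\epsilon^3\Lambda^{-1/5})$. This is well inside the window (12), whose width is $\epsilon^3\Lambda^{-1/6}$. Hence all ground states are low, and all low states have $\mathcal X=o(\epsilon^3)$.

### Local form of low states

Write $g^\flat(x)=\int_x^{x+1}g$, and abbreviate $\tilde\Delta^\flat$ to $\Delta^\flat$.

**Lemma 2.** *Every low state satisfies*
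$$\|\Delta-\Delta^\flat\|+\|\partial_x\Delta^\flat\|+\big\||\Delta^\flat|^2-D^2\big\|+\|V-\hat V\|=o(\epsilon^{3/2}).\tag{19}$$
*Consequently, $\Delta^\flat$ varies by $o(\epsilon)$ on intervals of length $O(1/\epsilon)$, and $|\Delta^\flat|=D+o(\epsilon)$ everywhere.*

*Proof.* Call a function of $x$ small if its $L^2$ norm per cell is $o(\epsilon^{3/2})$. The constant $\epsilon/\ell$ is small. By the last term of Eq. (17), so are $\Delta-\tilde\Delta$ and $V-\hat V-v$.

Since $\alpha$ is symmetric and $\gamma$ is Hermitian, Eq. (16) gives
$$\|[R^{-1},\tilde\Delta]\|_2+\|[R^{-1},v]\|_2=o(\epsilon^{3/2}).$$
The kernel of $R^{-1}$ is at least $c$ in a fixed strip around the diagonal. For $g=\tilde\Delta$ or $v$, the integral of $|g(x)-g(x')|^2$ over this strip is therefore $o(\epsilon^3)$ per cell. By the triangle inequality, the same holds for any strip of fixed width. Thus $g-g^\flat$ and $\partial_xg^\flat$ are small.

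Let $f$ be a real, normalized, smooth function of compact support, and let $f_x=f(\cdot-x)$. Take the matrix elements of Eq. (16) between $Rf_x$ and $f_x$. Since $\|\alpha\|,\|\gamma\|\le1$, we find that $\Delta^\flat$ and $v^\flat$ are bounded.

The definition of $b$ gives
$$4\langle Rf_x,bRf_x\rangle=\|Rf_x\|^2-\|(1-2\gamma)Rf_x\|^2-4\|\alpha^\dagger Rf_x\|^2 .$$
The operator $\int_{\mathbb R}dx\,|Rf_x\rangle\langle Rf_x|$ is bounded. Hence $\|A^\dagger Rf_x\|$ and $\|B^\dagger Rf_x\|$ are small. The left side above is bounded and nonnegative, with integral $O({\rm Tr}\,b)$, so it is small too. Inserting Eq. (15) and the adjoints of Eq. (16), we conclude that
$$2\langle\hat hf_x,vf_x\rangle+\|vf_x\|^2+\|\tilde\Delta f_x\|^2-\|Df_x\|^2$$
is small. Replacing the fields by their local averages shows that
$$2\big(\|f'\|^2-\hat\mu+\hat V\big)v^\flat+(v^\flat)^2+|\Delta^\flat|^2-D^2$$
is small. Subtracting this expression for two choices of $f$ with different $\|f'\|$ shows that $v^\flat$ is small. Then $|\Delta^\flat|^2-D^2$ is small, and Eq. (19) follows.

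On an interval of length $O(1/\epsilon)$, the variation of $\Delta^\flat$ is $o(\epsilon)$ by the Cauchy–Schwarz inequality, and that of $D$ is $o(\epsilon)$ as well. Every interval of length $1/\epsilon$ contains a point where $|\Delta^\flat|^2-D^2=o(\epsilon^2)$. This proves the last statement. ∎

### A linear equation for the order parameter

From now on, $\Gamma$ is low and stable. We first show that $H$ has a gap.

The off-diagonal block of $[H,\Gamma]=0$, tested with $f=f_0$, reads
$$2\langle hf,\alpha f\rangle+\langle f,(1-2\gamma)\Delta f\rangle=0 .$$
The preceding estimates give
$$\alpha f=-\tfrac12\Delta^\flat(0)R^{-1}f+o(\epsilon),\qquad \Delta f=\Delta^\flat(0)f+o(\epsilon),\qquad \gamma f=\hat\gamma f+o(1).$$
Since $|\Delta^\flat(0)|\ge c\epsilon$, Eq. (15) implies $\mu-\hat\mu=o(1)$.

On any interval of fixed length, $H$ thus differs from a uniform operator with gap at least $c$ by a potential that is $o(1)$ in $L^2$. Take a partition of unity $\sum_j\chi_j^2=1$ of large fixed width. Summing the squares of $\|\chi_j\Psi\|_{H^2}\le C\|H\chi_j\Psi\|$ and absorbing the commutators gives $\|\Psi\|_{H^2}\le C\|H\Psi\|$. Therefore
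$$\Gamma=\frac12-\frac1{2\pi}\,{\rm p.v.}\!\int G\,d\omega,\qquad G=(H-i\omega)^{-1}.$$

With $\lambda=(1+|\omega|)^{1/2}$ and $j=0,1$, the Nambu components of $G$ satisfy
$$|\partial_x^jG_{kl}(x,x')|\le C\lambda^{j-1}(\epsilon\lambda^{-3/2})^{|k-l|}e^{-c\lambda|x-x'|}.\tag{20}$$
To see this, expand about the diagonal resolvent of $\sigma_z(p^2+1)$. By the Cauchy–Schwarz inequality, each insertion of $\Delta$ or $V-\mu-1$ costs $C\lambda^{-3/2}$ times its local $L^2$ norm. Off-diagonal entries contain at least one $\Delta$. The series converges for all $\omega$ in SC, and for large $|\omega|$ in LP. For bounded $\omega$ in LP, the gap and the Combes–Thomas argument [16] give the decay, and one resolvent identity gives the derivative bound. Equation (20) also shows that $\Delta$ is continuous and $O(\epsilon)$.

We now compare the state with its time reverse. Let $G'=(\bar H-i\omega)^{-1}$ and $y={\rm Im}\,\Delta$. Then
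$$\Gamma-\bar\Gamma=\frac1{2\pi}\int G(H-\bar H)G'\,d\omega,\qquad H-\bar H=\begin{pmatrix}0&2iy\\-2iy&0\end{pmatrix}.$$
The $(1,2)$ and $(1,1)$ entries give two exact relations, valid for every $x$:
$$y(x)=u(x)\int_{\mathbb R}\mathcal P(x,x')y(x')\,dx',\qquad J=\int_{\mathbb R}\mathcal J(x,x')y(x')\,dx',\tag{21}$$
where
$$\mathcal P={\rm Re}\!\int\frac{d\omega}{2\pi}\,[G_{12}G'_{12}-G_{11}G'_{22}],\qquad \mathcal J={\rm Re}\!\int\frac{d\omega}{\pi}\,[(\partial_xG_{11})G'_{21}-(\partial_xG_{12})G'_{11}].$$
Here $G$ has arguments $(x,x')$ and $G'$ has arguments $(x',x)$.

By Eq. (20), $\mathcal P$ decays exponentially and has at most a logarithmic singularity, while $|\mathcal J|\le C\epsilon e^{-c|x-x'|}$. The kernel $\mathcal P$ is unchanged by a constant phase rotation of $\Delta$. Hence $\Delta$ itself solves $\Delta=u\mathcal P\Delta$.

For a uniform solution with parameters $(\hat u,\hat\rho,D)$, the kernels are convolutions. Let the subscripts $\pm$ refer to the momenta $k\pm q/2$. The frequency integral gives the symbol
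$$\mathcal P_0(q)=\int\frac{dk}{2\pi}\frac{E_+E_-+\xi_+\xi_-+D^2}{2E_+E_-(E_++E_-)} .$$
Subtract this from $1/\hat u=\int\frac{dk}{8\pi}(E_+^{-1}+E_-^{-1})$ and use $\xi_+-\xi_-=2kq$. Together with the analogous integral for $\mathcal J_0$, taken at $\Delta=D$, this yields
$$\mathcal P_0(q)=\frac1{\hat u}-q^2\Pi(q),\qquad \mathcal J_0(q)=2iqD\,\Pi(q),\qquad \Pi(q)=\int\frac{dk}{2\pi}\frac{k^2}{E_+E_-(E_++E_-)}>0 .\tag{22}$$
Integrating the number equation by parts gives $2D^2\Pi(0)=\hat\rho$. For $D=0$ one has $\mathcal P_0(q)=(\hat u^2+4q^2)^{-1/2}$.

Next fix a point $x_0$. Compare $H$ with the uniform operator that has gap $D(x_0)$, the phase of $\Delta^\flat(x_0)$, Hartree field $\hat V(x_0)$, and chemical potential $\mu$. Apply the resolvent identity and Eq. (20). In $\mathcal P$, a change of $\Delta$ always comes with another off-diagonal factor, of order $\epsilon$. In $\mathcal J$, the same is true of a change of $V$. For $|x-x_0|=O(1/\epsilon)$, Lemma 2 then gives
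$$\begin{aligned}\int e^{c|x-x'|}|\mathcal P-\mathcal P_0|\,dx'&\le o(\epsilon^2)+C\Big(\int e^{-c|x-x'|}|V-\hat V|^2dx'\Big)^{1/2},\\ \int e^{c|x-x'|}|\mathcal J-\mathcal J_0|\,dx'&=o(\epsilon).\end{aligned}\tag{23}$$
The first right side is *negligible*, by which we mean $o(\epsilon)$ both uniformly and in $L^1$ on intervals of length $O(1/\epsilon)$.

Two refinements follow. First, insert Eqs. (19) and (23) into $\Delta=u\mathcal P\Delta$, and use $(\hat u-u)D=o(\epsilon)$. This gives
$$\Delta=\Delta^\flat+o(\epsilon)\quad\text{uniformly}.\tag{24}$$

Second, $\mu-\hat\mu=o(\epsilon^2)$. Only SC remains to be checked. Take $x_0=0$ and integrate $\Delta=u\mathcal P\Delta$ against a smooth bump $\zeta(\epsilon x)$. The even kernel $\mathcal P_0$ maps this bump to $\mathcal P_0(0)\zeta+{\rm const}\cdot\epsilon^2\zeta''+O(\epsilon^4)$, where $\mathcal P_0(0)$ is the symbol at $q=0$. Since $\Delta$ is constant up to $o(\epsilon)$ and $\int\zeta''=0$, we obtain $u(0)\mathcal P_0(0)=1+o(\epsilon^2)$. The left side equals $1$ at $\mu=\hat\mu$ and has $\mu$-derivative at least $c$, which proves the claim. We may therefore replace $\mu$ by $\hat\mu$ in Eq. (23), so that Eq. (22) applies.

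On the scale $1/\epsilon$, Eq. (21) becomes a differential equation. For $|X|\le\frac12$ define
$$\kappa(X)^2=\lim_{\Lambda\to\infty}\frac{\hat u^2-u_+^2}{4\epsilon^2}\Big|_{x=Xd}.$$
In the connected case $\kappa=0$. In the separated case $\kappa$ is continuous and even. It vanishes on an interval $|X|\le X_e$ with $0<X_e<\frac12$, and is positive and nondecreasing on $(X_e,\frac12]$.

**Lemma 3.** *There is $\beta>0$ with the following property. Along a sequence with $\Lambda\to\infty$ and $x_0/d\to X$, suppose that $|y(x)|\le CMe^{\beta\epsilon|x-x_0|}$ for some numbers $M>0$. Then a subsequence of $y(x_0+t/\epsilon)/M$ converges locally uniformly to a solution of*
$$Y''=\kappa(X)^2Y.\tag{25}$$
*If also $D(x_0)\ge c\epsilon$ and $\Delta(x_0)>0$, then*
$$J/M=\epsilon\,\frac{\hat\rho(x_0)}{D(x_0)}\,Y'(0)+o(\epsilon^2).\tag{26}$$

*Proof.* Normalize $M=1$.

In LP, Eq. (23) gives $y=u(x_0)\mathcal P_0*y+o(1)$ locally uniformly. The convolution is equicontinuous, so a subsequence converges to a solution of $Y=u\mathcal P_0*Y$. We use the following standard fact [17]. For an exponentially decaying kernel, every solution of smaller exponential growth is a combination of the exponential polynomials belonging to the zeros of the symbol in the corresponding strip.

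Where $\kappa=0$, the symbol is $uq^2\Pi(q)$. It is analytic near the real axis, tends to $1$ at infinity, and has no real zero except a double zero at $q=0$. By compactness in $X$, it has no other zero in a fixed strip $|{\rm Im}\,q|\le2\beta$. Where $\kappa>0$, the symbol is $1-u/\sqrt{\hat u^2+4q^2}$, whose only possible zeros are $\pm i\kappa$. This proves Eq. (25) in LP.

In SC, let $\mathcal P_{\rm v}$ have symbol $(16+4q^2)^{-1/2}$, and put $r=y-4\mathcal P_{\rm v}*y$. Up to a negligible error,
$$r=\big(u(x_0)\mathcal P_0-4\mathcal P_{\rm v}\big)*y.$$
The kernel in parentheses has weighted $L^1$ norm $O(\epsilon^2)$ and integral $u/\hat u-1$. Now use
$$\frac1{1-4\mathcal P_{\rm v}(q)}=1+\frac8{q^2}+T(q),\qquad T(q)=\frac2{2+\sqrt{4+q^2}},$$
where $T$ is the symbol of an integrable, exponentially decaying kernel. The function $z=y-r-T*r$ satisfies $z''=-8r$, and $y-z=o(\epsilon)$ on intervals of length $O(1/\epsilon)$ about $x_0$.

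In the variable $t$, the second derivative $-8r/\epsilon^2$ is a locally bounded function plus one that tends to zero in $L^1_{\rm loc}$. Hence a subsequence of $z$ converges in $C^1_{\rm loc}$. The limit satisfies $Y''=\lim 8\epsilon^{-2}(1-u/\hat u)\,Y=\kappa^2Y$.

Under the last hypotheses, $Y(0)=0$ and $Y$ is linear. In both limits we then have $y(x)=\epsilon Y'(0)(x-x_0)+o(\epsilon)$ in the supremum norm with weight $e^{-c|x-x_0|}$. Equation (26) follows from Eqs. (21)–(23) and $2D^2\Pi(0)=\hat\rho$. ∎

### The connected case

By Lemma 2 and Eq. (24), a low stable state has $\Delta=D\,[1+o(1)]\,e^{i\varphi}$ with $\varphi$ continuous. Let $\Theta=\varphi(d)-\varphi(0)$. Let $\eta=o(1)$ be the largest variation of $\varphi$ over a distance $1/\epsilon$. If $\eta=0$, then $J=\Theta=0$.

Otherwise, choose any $x_0$, rotate the phase so that $\varphi(x_0)=0$, and apply Lemma 3 with $M=\epsilon\eta$. The limit $Y$ is linear, and Eq. (26) gives
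$$\varphi(x_0+t/\epsilon)-\varphi(x_0)=\frac{tJ}{\epsilon\hat\rho(x_0)}+o(\eta),\qquad|t|\le1 .$$
This is uniform in $x_0$, since it holds along a subsequence of every sequence. At the point of largest variation it implies $\eta\le C|J|/\epsilon^3$, so the error is also $o(|J|/\epsilon^3)$. Summing over one cell gives
$$\Theta=[1+o(1)]\,J\int_0^d\frac{dx}{\rho}.\tag{27}$$

It remains to construct the branches. For every low state, stable or not, $|\Delta^\flat|\ge c\epsilon$. The phase advance of $\Delta^\flat$ per cell defines a winding $\Theta\equiv\theta\pmod{2\pi}$. At fixed $\theta$, this winding is locally constant under $L^2$ changes of $a$. For stable states it agrees with the previous definition, by Eq. (24).

For $|\Theta|\le\Lambda^{2/5}$, the twisted trial state is low and has winding $\Theta$. By the compactness argument of Sec. II, $\mathcal E$ attains its minimum $\mathcal E_\Theta$ on the low states with this winding. A nearby state of smaller energy would also be low and have the same winding. The minimizer is therefore stable, and its current obeys Eq. (27).

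For a small additional twist $\vartheta$, Eq. (6) gives
$$\mathcal E_{\Theta+\vartheta}\le\mathcal E_\Theta+J\vartheta+\bar n\vartheta^2/2d .\tag{28}$$
Thus $\mathcal E_\Theta$ is Lipschitz, with derivative $J$ almost everywhere. Integration proves Eq. (13). Time reversal makes $\mathcal E_\Theta$ even, and Eq. (27) makes it strictly increasing in $|\Theta|$.

A ground state cannot lower its energy by a twist of $\pm2\pi$, so it has $|J|\le\pi\bar n/d$. By Eq. (27) its winding is bounded, and its energy is therefore one of the $\mathcal E_\Theta$. Monotonicity gives $E_S(\theta)=\mathcal E_\theta$ for $|\theta|\le\pi$. This proves part (a).

### The separated case

We first bound the tunneling current of a low stable state, for any $\theta$ and any choice of the constant phase. Choose $X_1\in(X_e,\frac12)$ with $\kappa_1=\kappa(X_1)\le\beta$. Let
$$\mathcal B=\{x:{\rm dist}(x,d\mathbb Z)\ge X_1d\},\qquad w_1(x)=\tfrac12\kappa_1\epsilon\,{\rm dist}(x,\mathbb R\setminus\mathcal B).$$
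If $y\not\equiv0$, choose a point $x_0$ where $|y|e^{w_1}$ is at least half its supremum.

Suppose that $x_0\in\mathcal B$ along a sequence. Lemma 3, with $M=|y(x_0)|$, gives a nonzero solution of Eq. (25) with $\kappa\ge\kappa_1$ and $|Y|\le2e^{\kappa_1|t|/2}$. No such solution exists. Hence $x_0\notin\mathcal B$ for large $\Lambda$, and $|y|\le2\|y\|_\infty e^{-w_1}$. Evaluating the current in Eq. (21) at $x=d/2$ gives
$$|J|\le C\epsilon\,e^{-c_1\Lambda}\,\|y\|_\infty\tag{29}$$
for some $c_1>0$. Since Eq. (28) also holds for $E_S$, the band is exponentially narrow.

Now take $\theta=\pi$, and choose the phase so that $\Delta(0)>0$. Then $y(0)=0$ and $|y|$ is periodic. Suppose that $y\not\equiv0$ along a sequence with $\Lambda\to\infty$. Choose $0<\beta'<\min(\beta,c_1)$, and then $X_2\in(X_e,\frac12)$ with $\kappa(X_2)<\beta'$. Put
$$w_2(x)=\beta'\epsilon\min\{{\rm dist}(x,d\mathbb Z),\,X_2d\},\qquad M_2=\max|y|e^{-w_2}\ge e^{-\beta'\Lambda/2}\|y\|_\infty .$$
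Let the maximum be attained at $x_0\in[-d/2,d/2]$. Along a subsequence, one of three cases occurs.

1. *$\epsilon|x_0|$ is bounded.* Apply Lemma 3 at the origin with $M=M_2$. The limit is linear and nonzero, so $Y'(0)\ne0$. Equation (26) gives $|J|\ge c\epsilon^2e^{-\beta'\Lambda/2}\|y\|_\infty$. This contradicts Eq. (29), because $\epsilon\ge c/\Lambda$.

2. *$\epsilon|x_0|\to\infty$, and $\epsilon(|x_0|-X_2d)$ is bounded above.* Apply Lemma 3 at $x_0$ with $M=|y(x_0)|$. The nonzero limit is $O(e^{-\beta'|t|})$ on the half-line pointing toward the origin. No solution of Eq. (25) decays that fast, since $\kappa(X)<\beta'$.

3. *$\epsilon(|x_0|-X_2d)\to\infty$.* The same normalization gives a nonzero bounded solution of Eq. (25) with $\kappa>0$, which is impossible.

Thus $y\equiv0$ for large $\Lambda$. The state is real, and $J=0$.

Finally, ground states at $\theta\to\pi$ converge along subsequences to ground states at $\pi$. Their kinetic energies are bounded, so their currents $J_\theta=(2/d)\,{\rm Tr}\,p\gamma$ tend to zero. Applying Eq. (28) in both directions gives
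$$|E_S(\theta)-E_S(\pi)|\le|J_\theta|\,|\theta-\pi|+\bar n(\theta-\pi)^2/2d .$$
Hence $E_S'(\pi)=0$, which completes the proof of the theorem. ∎

## IV. Phase Diagram and the FFLO-like State

At fixed filling, the theorem gives the asymptote of the swallowtail boundary for large $|U_1|$. In physical units, the threshold and the superfluid fraction below it are
$$U_2^c=\frac{2\hbar^2\bar n}{m},\qquad \frac{n_s}{\bar n}\to\sqrt{1-(U_2/U_2^c)^2}.\tag{30}$$
With $E_F=\hbar^2\pi^2\bar n^2/2m$ and $E_R=\hbar^2k_{\rm ofr}^2/2m$, this reads $U_2^c\bar n/E_R=4E_F/(\pi^2E_R)$. The value is about $1.01$ at the filling of Ref. [9]. Below the threshold, the range of $Q$ covered by a stable branch grows without bound as $|U_1|\to\infty$. Above it, the swallowtail is absent even though $|U_1|/U_2\to\infty$.

The physical reason is that a pair has binding energy $u(x)^2/8$. It therefore feels a lattice of amplitude $UW/4$, while its mean-field repulsion energy is $U\bar n$. Both grow linearly with $U$, and equating them as in the bosonic criterion [1] reproduces Eq. (30).

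For long periods, the boundary is the curve $\bar n=n_c(U,W)$. Its shape involves the root $s_0\approx0.826$ of $\mathbf K=2\mathbf E$, through
$$F(0)=\frac{(2s_0-1)\,\mathbf K(s_0)^2}{4\pi^2}\approx0.089.$$

**Proposition 1.** *At fixed $W>0$, $n_c$ increases strictly from $F(0)W$ to $W/4$ as $U$ goes from $W$ to $\infty$.*

*Proof.* Put $s_1=1-s$ and $t=\mathbf K/\mathbf E-1$, so that $0<t\le1$ for $0<s\le s_0$. Equation (9) gives $F'(\mathcal M(s))=s_1t+s/t$, and differentiation gives $2ss_1t'=s_1t^2+s$.

The function $(2-s)\mathbf E-2s_1\mathbf K$ vanishes at $s=0$ and has derivative $\frac32(\mathbf K-\mathbf E)\ge0$. Hence $2s_1t\le s$, and
$$2ss_1t^2\,\frac{d}{ds}\Big(s_1t+\frac st\Big)=2ss_1t(1-t^2)+s_1^2t^4-s^2\le-\tfrac34s^2t^2<0 .$$
So $F$ is increasing and concave on $[-\frac1{16},0]$.

It follows that $g(\tau)=F(-\tau^2/16)$ is strictly concave on $[0,1]$, with $g(1)=0$ and $g'(1)=-\frac14$. The quotient $g(\tau)/(1-\tau)$ therefore increases strictly from $F(0)$ to $\frac14$. With $\tau=(U-W)/u$, Eq. (11) becomes
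$$n_c=W\Big\langle\Big(1+\cos\frac{2\pi x}{d}\Big)\frac{g(\tau)}{1-\tau}\Big\rangle .$$
For almost every $x$, $\tau$ increases from $0$ to $1$ with $U$. ∎

For a purely attractive interaction, $U>W$, the long-period phase diagram is thus the following.

| Modulation | Swallowtail |
|---|---|
| $W\le4\bar n$ | present for every $U>W$ |
| $4\bar n<W<\bar n/F(0)\approx11.2\,\bar n$ | present for $W<U<U_c$, absent for $U>U_c$ |
| $W\ge\bar n/F(0)$ | absent for every $U>W$ |

Here $U_c$ is the unique solution of $n_c(U_c,W)=\bar n$. In the middle range, a stronger uniform attraction removes the swallowtail. This does not conflict with its onset at moderate $|U_1|$ in Ref. [9], because the period needed in the theorem depends on the couplings.

For $W\ge U$, the swallowtail is absent at long periods whenever $F(0)\langle u_+\rangle>\bar n$. Since $\langle u_+\rangle\ge W/\pi$, only the boundary curve and a bounded part of the region $W\ge U$ are left undecided.

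Wherever the theorem applies, Lemma 2 shows that the ground state is paired for every $Q$. The transition to a normal fluid found in Ref. [9] at weaker coupling therefore does not occur there.

The FFLO-like state of Ref. [9] is defined by $E_S(\pi)<E_S(0)$. It can be restricted without taking any limit, by a continuum version of the positivity argument of Refs. [11,18].

**Proposition 2.** *If $W\le U$, then $E_S(\theta)\ge E_S(0)$ for every $\theta$, filling and period.*

*Proof.* Given a state, let $\alpha_1=(\gamma-\gamma^2)^{1/2}$, which is periodic. The pair $({\rm Re}\,\gamma,{\rm Re}\,\alpha_1)$, with real parts taken in the kernels, is a state with $\theta=0$. Indeed, its matrix is the average of a projection and its complex conjugate. It has the same density and kinetic energy as the original state.

Operator monotonicity of the square root gives $|\alpha^\dagger|\le\alpha_1$, and $\alpha^T=\alpha$ gives $|\alpha|\le\bar\alpha_1$. For real $f$, the polar decomposition then yields $|\langle f,\alpha f\rangle|\le\langle f,\alpha_1f\rangle$. Concentrating $f$ at $x$ gives $|a(x)|\le\alpha_1(x,x)$ almost everywhere. Since $u\ge0$, the new state has no larger energy. ∎

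An FFLO-like ground state thus requires an interaction that changes sign. We do not decide whether it occurs in that case.

## V. Conclusions

We have proved both the existence and the absence of the swallowtail in a 1D Fermi superfluid with a modulated interaction. The boundary is given by Eq. (11) for long periods, and by $U_2=2\hbar^2\bar n/m$ for strong attraction at any filling. On the swallowtail side, the crossing branches are local energy minima and asymptotically saturate Leggett's bound. On the other side, the band is exponentially narrow and its zone-boundary current is exactly zero.

These results concern the mean-field functional, and do not include the quantum phase slips of a strictly 1D gas. Stability refers to states with the period of the modulation. We have not estimated how large $\Lambda$ must be, nor constructed the unstable upper edge of the loop. Within this setting, the results give a direct signature: the swallowtail disappears when the leading-order density first vanishes at the points of weakest attraction.
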